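\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathtt{E}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\tru}{\mathtt{tt}}
\newcommand{\fal}{\mathtt{ff}}
\newcommand{\ctls}{\textup{CTL}$^*$}
\newcommand{\game}{\mathcal{G}_\vartheta}

\title{A Short Correctness Proof for the \ctls{} Satisfiability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedmann, Latte and Lange characterised satisfiability in the branching-time logic \ctls{} by a game on sets of quantified formula blocks. Their correctness proof analyses threads of formulas four times: for existential and for universal blocks, in soundness and in completeness.

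We give a proof in which one elementary lemma about linear time serves in all four places. The history of an existential block is a branch of a linear-time tableau, and after negation so is the history of a universal block. The lemma says that a fair branch with true side conditions has a true conclusion, and that a branch steered by a path is fair.

The proof is self-contained and uses no automata, ranks, determinacy or well-ordering of paths. It works for every order of rule applications and closes a gap in the original completeness argument. The doubly exponential decision procedure and the small model property follow by the usual reduction to parity games.
\end{abstract}

\section{Introduction}

Emerson and Halpern's logic \ctls{} \cite{EH86} allows path quantifiers and linear-time operators to be nested freely, and so contains both CTL and LTL. Its satisfiability problem is complete for doubly exponential time \cite{EJ99,VS85}. This paper gives a short proof that the satisfiability games of Friedmann, Latte and Lange \cite{FLL10,FLL13} are correct.

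\paragraph{Automata-theoretic approaches.}
The classical procedures \cite{ES84,EJ99} translate a formula into a tree automaton and rely on determinisation of word automata. Later ones use alternating automata \cite{KVW00,KV05}. Two ideas that we use are standard in this line of work: nested path quantifiers are handled by induction, and a universal formula is checked by looking for a path that satisfies its negation.

\paragraph{Other approaches.}
Tableaux that keep a set of formulas under one path quantifier appear in Dam's translation into the $\mu$-calculus \cite{Dam94} and in work on model checking \cite{BCG95,LS02}. Reynolds has given tableaux for satisfiability \cite{Rey11,Rey13}. Afshari, Leigh and Men\'endez Turata have given ill-founded and cyclic hypersequent calculi for validity \cite{ALM23}.

\paragraph{The game-based framework.}
In the game of \cite{FLL13}, player~0 decomposes formulas and player~1 selects successors. Infinite plays are judged on two levels: by \emph{traces} of blocks, and by \emph{threads} of formulas inside a trace. The main theorem states that player~0 wins exactly for the satisfiable formulas.

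\paragraph{Advantages of the new proof.}
The rules for universal blocks are the rules for existential blocks with every formula negated, and the condition on threads is dual in the same way. We use this to separate linear-time from branching-time reasoning.
\begin{itemize}[leftmargin=1.2em,itemsep=0pt]
\item[--] Threads are analysed once, in Lemma~\ref{lem:runs}, which mentions neither games nor path quantifiers. It is a form of the familiar Hintikka argument for LTL \cite{LP85,Wol85}.
\item[--] Soundness is one induction on formulas and completeness needs one invariant. Each uses both halves of the lemma, with the roles of the two quantifiers exchanged.
\item[--] The auxiliary theory of plays shrinks to two short finiteness observations.
\end{itemize}
The game and the theorem are due to Friedmann, Latte and Lange. Our contribution is the proof.

\paragraph{Organisation.}
Sections~\ref{sec:logic} and~\ref{sec:games} define the logic and the game. Section~\ref{sec:proofs} proves the theorem, and Section~\ref{sec:decision} derives the decision procedure. Section~\ref{sec:compare} compares proofs, and Section~\ref{sec:further} lists what remains to be done.

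\section{The Logic}\label{sec:logic}

Formulas are in negation normal form, with $p$ ranging over propositions:
\[
\varphi ::= \tru \mid \fal \mid p \mid \neg p \mid \varphi\lor\varphi \mid \varphi\land\varphi \mid \X\varphi \mid \varphi\U\varphi \mid \varphi\R\varphi \mid \E\varphi \mid \A\varphi .
\]
The first four kinds are \emph{literals}. We call literals and formulas $\E\varphi$, $\A\varphi$ \emph{basic}, and formulas with main connective $\lor,\land,\U$ or $\R$ \emph{compound}. All others are \emph{$\X$-formulas}. We write $\F\varphi$ for $\tru\U\varphi$, $\G\varphi$ for $\fal\R\varphi$, and $|\varphi|$ for the number of subformulas of $\varphi$.

A transition system is a directed graph without dead ends in which each state is labelled with a set of propositions. A path $\pi$ is infinite, $\pi(k)$ is its state at position $k\ge0$, and $\pi^k$ is its suffix from there. Literals are evaluated at $\pi(0)$, Boolean connectives as usual, and
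\[
\begin{array}{l@{\quad\text{iff}\quad}l}
\pi\models\X\varphi & \pi^1\models\varphi,\\
\pi\models\varphi\U\psi & \text{for some $k$: $\pi^k\models\psi$ and $\pi^j\models\varphi$ for all $j<k$},\\
\pi\models\varphi\R\psi & \text{for all $k$: $\pi^k\models\psi$ or $\pi^j\models\varphi$ for some $j<k$},\\
\pi\models\E\varphi & \text{some path from $\pi(0)$ satisfies $\varphi$},\\
\pi\models\A\varphi & \text{every path from $\pi(0)$ satisfies $\varphi$}.
\end{array}
\]
A path satisfies a set of formulas if it satisfies each member. A \emph{state formula} is one whose truth depends only on $\pi(0)$; every basic formula is one. \ctls{} consists of the state formulas. Such a formula $\vartheta$ is equivalent to $\E\vartheta$, and it is \emph{satisfiable} if it holds at some state of some transition system.

The \emph{dual} $\overline\varphi$ of $\varphi$ results from exchanging $\tru$ with $\fal$, $p$ with $\neg p$, $\lor$ with $\land$, $\U$ with $\R$, and $\E$ with $\A$. Thus $\pi\models\overline\varphi$ iff $\pi\not\models\varphi$. Dualisation and $\X$ are applied to sets elementwise.

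\section{The Satisfiability Games}\label{sec:games}

\subsection{Rules}

A \emph{block} is $\E\Pi$ or $\A\Sigma$ for a finite set $\Pi$ or $\Sigma$ of formulas. It stands for $\E\bigwedge\Pi$ or $\A\bigvee\Sigma$ respectively. Commas inside a block denote union. A \emph{configuration} is a finite set of blocks and literals, read as a conjunction. It is \emph{inconsistent} if it contains $\fal$, the block $\A\emptyset$, or both $p$ and $\neg p$ for some $p$.

Each compound formula $\chi$ has two ordered lists of \emph{alternatives}:
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
\toprule
\chi & \E\text{-alternatives} & \A\text{-alternatives}\\
\midrule
\varphi\lor\psi & \{\varphi\},\ \{\psi\} & \{\varphi,\psi\}\\
\varphi\land\psi & \{\varphi,\psi\} & \{\varphi\},\ \{\psi\}\\
\varphi\U\psi & \{\psi\},\ \{\varphi,\X\chi\} & \{\psi,\varphi\},\ \{\psi,\X\chi\}\\
\varphi\R\psi & \{\psi,\varphi\},\ \{\psi,\X\chi\} & \{\psi\},\ \{\varphi,\X\chi\}\\
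\bottomrule
\end{array}
\]
Two facts can be read off this table.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F1} A path satisfies $\chi$ iff it satisfies all formulas of some $\E$-alternative, iff it satisfies some formula of each $\A$-alternative.
\item\label{F2} The $\A$-alternatives of $\chi$ are the duals of the $\E$-alternatives of $\overline\chi$.
\end{enumerate}
For basic formulas put $[\ell]=\ell$ if $\ell$ is a literal, and $[Q\varphi]=Q\{\varphi\}$ for $Q\in\{\E,\A\}$.

\begin{definition}
The game $\game$ starts in the configuration $\{\E\{\vartheta\}\}$ and has two kinds of moves.

In a \emph{local move}, player~0 either deletes a block $\E\emptyset$, or selects a \emph{principal} block $Q(\chi,\Delta)$ with a \emph{principal} formula $\chi\notin\Delta$ and replaces that block as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
 & $\chi$ compound & $\chi$ basic\\
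\midrule
$Q=\E$ & $\E(\Gamma,\Delta)$ for one $\E$-alternative $\Gamma$ of $\chi$ & both $\E\Delta$ and $[\chi]$\\
$Q=\A$ & $\A(\Gamma,\Delta)$ for every $\A$-alternative $\Gamma$ of $\chi$ & either $\A\Delta$ or $[\chi]$\\
\bottomrule
\end{tabular}
\end{center}
All choices here are hers. A move that produces $[\chi]$ \emph{asserts} $\chi$.

If no local move is possible, the configuration has the form
\[
\E\X\Pi_1,\dots,\E\X\Pi_n,\ \A\X\Sigma_1,\dots,\A\X\Sigma_m,\ \Lambda
\]
with $\Lambda$ a set of literals. A \emph{modal move} then leads to $\E\Pi_i,\A\Sigma_1,\dots,\A\Sigma_m$ for an $i$ chosen by player~1, or to $\A\Sigma_1,\dots,\A\Sigma_m$ if $n=0$.

A \emph{play} is a sequence of moves which stops only at an inconsistent configuration.
\end{definition}

These are the seventeen rules of \cite[Figure~1]{FLL13}, grouped by type. We have made two cosmetic changes. There, inconsistent configurations are left out of the arena; here player~0 will lose by entering one. There, she wins on reaching a consistent set of literals; here the play goes on through empty configurations, and she will win it too.

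\subsection{Winning Conditions}

Each move \emph{connects} old blocks to new ones. A local move connects the principal block to each block that replaces it, and every untouched block to itself. A modal move connects $Q\X\Delta$ to $Q\Delta$ if that block survives. The connection from the principal block to a block $[\chi]$ is called \emph{spawning}.

Within a block connection, formulas are connected as well. A compound principal formula is connected to the members of the alternative $\Gamma$ concerned. In a spawning connection the principal formula $Q\varphi$ is connected to $\varphi$. In a modal move $\X\varphi$ is connected to $\varphi$. A formula that is merely carried over is connected to itself.

\begin{definition}
A \emph{trace} in a play is an infinite sequence of consecutive block connections. A \emph{thread} in a trace is an infinite sequence of consecutive formula connections. It is a \emph{$\U$-thread} if some formula $\varphi\U\psi$ occurs in it infinitely often, and \emph{$\R$-threads} are defined likewise. A trace is \emph{bad} if
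\begin{itemize}[leftmargin=1.2em,itemsep=0pt]
\item[--] almost all its blocks are $\E$-blocks and it has a $\U$-thread, or
\item[--] almost all its blocks are $\A$-blocks and it has no $\R$-thread.
\end{itemize}
Player~0 wins a play iff it is infinite and has no bad trace.
\end{definition}

We let traces and threads start anywhere. This makes no difference, since they can always be extended back to the start of the play. A trace is bad iff any one of its tails is.

\begin{example}
Two $\A$-alternatives may produce the same set. They still give two connections, so a trace records which one it takes. This is how we read the \emph{occurrences} of \cite{FLL13}. The soundness proof there needs this reading too, and without it the theorem is false.

To see this, let $\chi=p\R p$, so that $\A\F\X\chi\land\A\G\neg p$ is unsatisfiable. By always unfolding $\F\X\chi$ before $\chi$, player~0 can reach the block $\A(\chi,\X\chi,\X\F\X\chi)$ after each modal move. Both alternatives of $\chi$ turn it into $\A(p,\X\chi,\X\F\X\chi)$. The trace that always takes the first is bad. If the two connections were merged, it would acquire the $\R$-thread $\chi,\X\chi,\chi,\dots$, and player~0 would win.
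\end{example}

\begin{lemma}\label{lem:finite}
Every infinite play has infinitely many modal moves. Every trace has a tail without spawning connections.
\end{lemma}

\begin{proof}
Let the weight of a block be the total number of occurrences of literals, connectives and quantifiers in its formulas, not counting anything in an $\X$-subformula. A local move replaces one block by at most two blocks of smaller weight. So it decreases the sum of $3^{\mathrm{weight}}$ over all blocks.

The maximal nesting depth of path quantifiers in the formulas of a block never grows along a connection, and it drops along a spawning one.
\end{proof}

\begin{theorem}[\cite{FLL13}]\label{thm:main}
A \ctls{} formula $\vartheta$ is satisfiable if and only if player~0 has a winning strategy in $\game$.
\end{theorem}

The two directions are Theorems~\ref{thm:sound} and~\ref{thm:complete} below.

\section{Proofs of Correctness}\label{sec:proofs}

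\subsection{Runs}

We first describe what can happen to a single block.

\begin{definition}
A \emph{run} is an infinite sequence of steps $\Pi_0\to\Pi_1\to\cdots$ between finite sets of formulas. Each step has one of the following forms, where $\chi\notin\Pi$.
\begin{center}
\begin{tabular}{lll}
\emph{idle step} & $\Pi\to\Pi$ & \\
\emph{expansion} & $\chi,\Pi\to\Gamma,\Pi$ & $\chi$ compound, $\Gamma$ an $\E$-alternative of $\chi$\\
\emph{test} & $\chi,\Pi\to\Pi$ & $\chi$ basic\\
\emph{shift} & $\X\Pi\to\Pi$ &
\end{tabular}
\end{center}
There must be infinitely many shifts. They cut the run into \emph{rounds} $0,1,2,\dots$. Threads are defined as in traces. Given a path $\pi$, we say that the run
\begin{itemize}[leftmargin=1.2em,itemsep=0pt]
\item[--] is \emph{fair} if it has no $\U$-thread;
\item[--] \emph{fits} $\pi$ if every formula tested in round $k$ holds on $\pi^k$;
\item[--] \emph{follows} $\pi$ if $\pi\models\Pi_0$ and every expansion in round $k$ takes the first $\E$-alternative that $\pi^k$ satisfies.
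\end{itemize}
\end{definition}

For as long as a sequence of steps follows $\pi$, the path $\pi^k$ satisfies every set in round $k$. By \ref{F1}, the alternative required for the next expansion therefore exists.

Consider a trace without spawning connections. All its blocks have the same quantifier, and by Lemma~\ref{lem:finite} it passes infinitely many modal moves. If the quantifier is $\E$, the trace is a run. If it is $\A$, then by \ref{F2} dualising all formulas yields a run, the \emph{dual run}, and this turns $\R$-threads into $\U$-threads. So for such traces the winning condition reads:
\begin{equation}\tag{$*$}\label{star}
\begin{array}{l}
\text{a trace of $\E$-blocks is bad iff it is not a fair run;}\\
\text{a trace of $\A$-blocks is bad iff its dual run is fair.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:runs}
Let $\pi$ be a path.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
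\item If a fair run $\Pi_0\to\Pi_1\to\cdots$ fits $\pi$, then $\pi\models\Pi_0$.
\item Every run that follows $\pi$ is fair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H_k$ be the union of the sets in round $k$. The round ends with $\X$-formulas only. So every basic formula in $H_k$ is tested in that round, every compound one is expanded in it, and $\X\varphi\in H_k$ implies $\varphi\in H_{k+1}$. We show by induction on $\chi$, for all $k$ at once, that $\chi\in H_k$ implies $\pi^k\models\chi$. Basic formulas hold because the run fits $\pi$. The cases $\lor$, $\land$ and $\X$ are immediate.

Let $\chi=\varphi\R\psi$. Whenever $\chi\in H_j$, we have $\psi\in H_j$, and also $\varphi\in H_j$ or $\chi\in H_{j+1}$. So for each $j\ge k$, either $\psi\in H_j$ or $\varphi\in H_i$ for some $k\le i<j$. The induction hypothesis gives $\pi^k\models\chi$.

Let $\chi=\varphi\U\psi$. As long as $\psi$ does not appear, each round from $k$ on expands $\chi$ into $\{\varphi,\X\chi\}$. If this went on forever, $\chi,\X\chi,\chi,\dots$ would be a $\U$-thread. So for some $j\ge k$ we have $\psi\in H_j$ and $\varphi\in H_i$ for all $k\le i<j$. Again the induction hypothesis gives $\pi^k\models\chi$.

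(b) Suppose that a thread contains $\chi=\varphi\U\psi$ infinitely often, first in round $k$. Then $\pi^k\models\chi$. The thread never moves from $\chi$ to $\varphi$ or $\psi$: afterwards it would contain only subformulas of these, possibly prefixed by $\X$, and could not return to $\chi$. So in every round $j\ge k$ it moves from $\chi$ to $\X\chi$. The first alternative $\{\psi\}$ was passed over there, so $\pi^j\not\models\psi$ for all $j\ge k$. This contradicts $\pi^k\models\chi$.
\end{proof}

\subsection{Soundness}

\begin{theorem}\label{thm:sound}
If player~0 has a winning strategy in $\game$, then $\vartheta$ is satisfiable.
\end{theorem}

\begin{proof}
Fix a winning strategy and consider only plays that conform to it. The states of our model are the empty sequence of moves, called the root, and all prefixes of plays that end with a modal move. From a state $s$ the strategy prescribes a sequence of local moves, which is finite by Lemma~\ref{lem:finite}. We call it the \emph{segment} of $s$. Label $s$ with the propositions in the configuration at the end of its segment. The successors of $s$ are obtained by appending the segment and then any possible modal move. Thus paths from $s$ correspond to plays that extend $s$.

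We show by induction on the basic formula $\alpha$:
\begin{center}
\emph{if $\alpha$ is asserted in the segment of $s$, then $s\models\alpha$.}
\end{center}
We count $\E\vartheta$ as asserted at the root, so this proves the theorem. Note that any basic formula in a block descending from $Q\{\varphi\}$ is a subformula of $\varphi$.

\emph{Case $\alpha$ a literal.} It stays in the configuration until the end of the segment. That configuration is consistent, so $s\models\alpha$.

\emph{Case $\alpha=\E\varphi$.} Follow the block $\E\{\varphi\}$ along its non-spawning connections, and let player~1 select it at every modal move. This yields a path $\pi$ from $s$ and a run from $\{\varphi\}$. (If the block becomes empty and is deleted, continue the path arbitrarily and the run by shifts of $\emptyset$.) The run is fair, by \eqref{star} or because it is eventually empty. A formula tested in round $k$ is asserted in the segment of $\pi(k)$, so it holds there by the induction hypothesis. Hence the run fits $\pi$, and Lemma~\ref{lem:runs}(a) gives $\pi\models\varphi$.

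\emph{Case $\alpha=\A\varphi$.} Suppose that some path $\pi$ from $s$ satisfies $\overline\varphi$. In the play corresponding to $\pi$ we build a trace from $\A\{\varphi\}$, without spawning connections, whose dual run follows $\pi$. Since $\A$-blocks survive modal moves, we need only continue the trace when its block $\A(\chi,\Sigma)$ is principal, say with principal formula $\chi$ in the segment of $\pi(k)$.

If $\chi$ is compound, the move produces all alternatives, and we take the required one. If $\chi$ is basic, it is false at $\pi(k)$, because the dual run has followed $\pi$ so far. By the induction hypothesis it is not asserted, so the move produces $\A\Sigma$, and we continue there.

By Lemma~\ref{lem:runs}(b) the dual run is fair. By \eqref{star} the trace is bad, although the strategy is winning. This is a contradiction.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
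If $\vartheta$ is satisfiable, then player~0 has a winning strategy in $\game$. This remains so if the principal blocks and formulas are selected by her opponent.
\end{theorem}

\begin{proof}
Fix a transition system with a state that satisfies $\vartheta$. Player~0 keeps a current state $s$, and for each $\E$-block a path called its \emph{witness}. She maintains the following invariant.
\begin{center}
\emph{All literals and $\A$-blocks of the configuration hold at $s$,\\ and the witness of each block $\E\Pi$ starts in $s$ and satisfies $\Pi$.}
\end{center}
She begins with a state satisfying $\vartheta$ and any path from it, and plays as follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For a compound principal formula in an $\E$-block, she takes the first alternative that the witness satisfies.
\item\label{assert} A basic principal formula in an $\A$-block she asserts iff it holds at $s$.
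\item In a local move, each $\E$-block hands on its witness along its non-spawning connection. If $\E\varphi$ is asserted, she picks a new witness for $\E\{\varphi\}$. If a block receives several witnesses, it keeps the \emph{oldest}, that is, the one picked earliest in the play.
\item In a modal move, if the surviving $\E$-block has the witness $\pi$, she replaces $s$ by $\pi(1)$ and the witness by $\pi^1$, which retains the age of $\pi$. If there is no $\E$-block, she moves to any successor of $s$.
\end{enumerate}
The invariant is preserved. For compound formulas this is \ref{F1}. Every asserted formula holds at $s$, by \ref{assert} or because a witness satisfies it; in particular new witnesses exist. A basic formula dropped from an $\A$-block is false on all paths from $s$. Finally, if $\A\X\Sigma$ holds at $s$, then $\A\Sigma$ holds at every successor of $s$. So all configurations are consistent and the play is infinite.

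It remains to show that no trace is bad. By Lemma~\ref{lem:finite} we may assume that the trace has no spawning connections.

\emph{Traces of $\E$-blocks.} Along the trace the witness is handed on unless an older one displaces it, and this can happen only finitely often. Afterwards the trace is a run that follows its witness. It is fair by Lemma~\ref{lem:runs}(b), so it is not bad by \eqref{star}.

\emph{Traces of $\A$-blocks.} Let the trace start with $\A\Sigma$, and let $\pi$ be the path that the current state describes from then on. By \ref{assert}, a basic formula is dropped from the trace only when it is false at the current state. So the dual run fits $\pi$. By the invariant, $\pi$ satisfies some formula of $\Sigma$, so $\pi\not\models\overline\Sigma$. By Lemma~\ref{lem:runs}(a) the dual run is not fair, so the trace is not bad by \eqref{star}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

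\section{The Decision Procedure}\label{sec:decision}

The algorithmic consequences are obtained as in \cite{FLL13}, except that a single automaton checks both kinds of traces. Only this section relies on outside results, namely the following two.
\begin{itemize}[leftmargin=1.2em,itemsep=0pt]
\item[--] A nondeterministic B\"uchi automaton with $N$ states has an equivalent deterministic parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities. It can be built in time polynomial in this bound and in the size of the alphabet \cite{Pit06}.
\item[--] In a parity game with $M$ edges and $d$ priorities, one player has a positional winning strategy, and the winner can be found in time $M^{O(d)}$ \cite{EJ91,Zie98}.
\end{itemize}

\begin{lemma}\label{lem:nba}
There is a nondeterministic B\"uchi automaton with $2^{O(|\vartheta|)}$ states that reads moves and accepts an infinite play of $\game$ iff it has a bad trace.
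\end{lemma}

\begin{proof}
Blocks contain only subformulas of $\vartheta$, possibly prefixed by $\X$, so there are $2^{O(|\vartheta|)}$ blocks. For a $\U$- or $\R$-formula $\chi$, call an occurrence of $\chi$ or $\X\chi$ in a block a \emph{$\chi$-token}. Along a non-spawning connection, a $\chi$-token is connected to at most one $\chi$-token, its successor. If there is none, it \emph{dies}. As in the proof of Lemma~\ref{lem:runs}(b), a thread containing $\chi$ infinitely often is eventually a sequence of $\chi$-tokens. Conversely, a token that never dies gives such a thread by Lemma~\ref{lem:finite}.

The automaton waits, and then guesses a trace without spawning connections, storing the current block. For $\E$-blocks it also guesses a token of a $\U$-formula, and accepts iff this token never dies. For $\A$-blocks it uses the breakpoint construction \cite{MH84}. It stores a set $O$ of tokens of $\R$-formulas, initially empty, and replaces them by their successors at each move. When $O$ is empty, the state is accepting and $O$ is refilled with all such tokens of the next block. This happens infinitely often iff all these tokens die, that is, iff the trace has no $\R$-thread.
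\end{proof}

\begin{corollary}
Satisfiability for \ctls{} is in \textup{2EXPTIME}. A satisfiable formula $\vartheta$ has a model with $2^{2^{O(|\vartheta|)}}$ states and at most $|\vartheta|$ successors per state.
\end{corollary}

\begin{proof}
Following \cite{FLL13}, let player~0 always select a principal formula of the largest available size. By Theorems~\ref{thm:sound} and~\ref{thm:complete} she still wins iff $\vartheta$ is satisfiable. Determinise the automaton of Lemma~\ref{lem:nba} and complement it by adding $1$ to all priorities. Take the product with the game, making inconsistent configurations losing sinks. This is a parity game with the same winner, of size $2^{2^{O(|\vartheta|)}}$ and with $2^{O(|\vartheta|)}$ priorities. It can be solved in doubly exponential time.

If player~0 wins, apply the proof of Theorem~\ref{thm:sound} to a positional strategy, and identify states that end in the same node of the product. The resulting system has the claimed size. It is bisimilar to the model, so it satisfies $\vartheta$.

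Within a segment the sizes of the principal formulas do not increase. So an asserted block $\E\{\varphi\}$ remains untouched until the last assertion of $\E\varphi$ in that segment. Each subformula $\E\varphi$ therefore raises the number of $\E$-blocks at most once. A segment starts with at most one $\E$-block and some subformula of $\vartheta$ is a literal, so the segment ends with at most $|\vartheta|$ of them.
\end{proof}

\section{Comparison with Existing Proofs}\label{sec:compare}

The closest earlier argument is that of \cite[Sections~3.2 and~4]{FLL13}. Table~\ref{tab:cmp} lists the differences.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Aspect & Friedmann, Latte, Lange & here\\
\midrule
Termination of local moves & three nested well-orderings & one integer\\
Classification of all threads & two lemmas & not needed\\
Soundness, $\E$-blocks & construction of a false thread & Lemma~\ref{lem:runs}(a)\\
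Soundness, $\A$-blocks & exclusion of $\R$-threads & Lemma~\ref{lem:runs}(b)\\
Completeness, $\E$-blocks & analysis of a given $\U$-thread & Lemma~\ref{lem:runs}(b)\\
Completeness, $\A$-blocks & construction of a true thread & Lemma~\ref{lem:runs}(a)\\
Conditions on the constructed trace and threads & ten & fitting and following\\
Choice of witnesses & well-ordering of all paths & keep the oldest\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:cmp}
\end{table}

The last row is also a correction. In \cite[Section~4.2]{FLL13} each $\E$-block is guided by its least witness in an arbitrary well-ordering of paths, and these witnesses are claimed to fit together along a trace. That can fail. Take the transitions $s\to s$, $s\to t$ and $t\to t$, with $p$ true only at $t$, and let $s\,s\,t\,t\,t\cdots$ be the least path. For the block $\E\{\F p\}$ at $s$, this witness postpones $p$ and leads back to $s$, where it is selected afresh. So $p$ is postponed forever. Handing witnesses on avoids the problem. Preferring the older of two merging objects is a familiar device, for instance from Safra's construction \cite{Saf88}.

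The other proofs known to us concern different systems. The completeness of Reynolds' tableaux rests on a finite model theorem for \ctls{} \cite{Rey11,Rey13}, whereas here that theorem is a consequence. The ill-founded calculus of \cite{ALM23} is close to the game, but it derives valid formulas, so its derivations play the role of strategies for player~1. Obtaining Theorem~\ref{thm:main} from it would take its soundness and completeness proofs, a translation between the rule sets, and determinacy of the game. The proof above constructs the model and the strategy of player~0 directly.

\section{Further Work}\label{sec:further}

We have not revisited the specialised procedures of \cite[Section~6]{FLL13} for CTL and CTL$^+$. Beyond \ctls{}, note that Theorems~\ref{thm:sound} and~\ref{thm:complete} use $\U$ and $\R$ only through Lemma~\ref{lem:finite}, facts \ref{F1} and \ref{F2}, and Lemma~\ref{lem:runs}. It would be interesting to see for which richer path languages, such as the linear-time $\mu$-calculus, equally short versions of these statements can be proved.

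\begin{thebibliography}{KVW00}\small

\bibitem[ALM23]{ALM23} B.~Afshari, G.~E. Leigh and G.~Men\'endez Turata. A cyclic proof system for full computation tree logic. In \emph{CSL 2023}, LIPIcs 252, 5:1--5:19, 2023.

\bibitem[BCG95]{BCG95} G.~Bhat, R.~Cleaveland and O.~Grumberg. Efficient on-the-fly model checking for CTL$^*$. In \emph{LICS}, 1995.

\bibitem[Dam94]{Dam94} M.~Dam. CTL$^*$ and ECTL$^*$ as fragments of the modal $\mu$-calculus. \emph{Theoret. Comput. Sci.} 126, 1994.

\bibitem[EH86]{EH86} E.~A. Emerson and J.~Y. Halpern. ``Sometimes'' and ``not never'' revisited: on branching versus linear time temporal logic. \emph{J. ACM} 33(1), 1986.

\bibitem[EJ91]{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem[EJ99]{EJ99} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.} 29(1), 1999.

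\bibitem[ES84]{ES84} E.~A. Emerson and A.~P. Sistla. Deciding full branching time logic. \emph{Inform. and Control} 61(3), 1984.

\bibitem[FLL10]{FLL10} O.~Friedmann, M.~Latte and M.~Lange. A decision procedure for CTL$^*$ based on tableaux and automata. In \emph{IJCAR}, 2010.

\bibitem[FLL13]{FLL13} O.~Friedmann, M.~Latte and M.~Lange. Satisfiability games for branching-time logics. \emph{Log. Methods Comput. Sci.} 9(4:5), 2013. arXiv:1308.5165.

\bibitem[KV05]{KV05} O.~Kupferman and M.~Y. Vardi. Safraless decision procedures. In \emph{FOCS}, 2005.

\bibitem[KVW00]{KVW00} O.~Kupferman, M.~Y. Vardi and P.~Wolper. An automata-theoretic approach to branching-time model checking. \emph{J. ACM} 47(2), 2000.

\bibitem[LP85]{LP85} O.~Lichtenstein and A.~Pnueli. Checking that finite state concurrent programs satisfy their linear specification. In \emph{POPL}, 1985.

\bibitem[LS02]{LS02} M.~Lange and C.~Stirling. Model checking games for branching time logics. \emph{J. Logic Comput.} 12(4), 2002.

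\bibitem[MH84]{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoret. Comput. Sci.} 32, 1984.

\bibitem[Pit06]{Pit06} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. In \emph{LICS}, 2006.

\bibitem[Rey11]{Rey11} M.~Reynolds. A tableau-based decision procedure for CTL$^*$. \emph{Formal Aspects Comput.} 23(6), 2011.

\bibitem[Rey13]{Rey13} M.~Reynolds. A faster tableau for CTL$^*$. In \emph{GandALF}, 2013. arXiv:1307.4468.

\bibitem[Saf88]{Saf88} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, 1988.

\bibitem[VS85]{VS85} M.~Y. Vardi and L.~Stockmeyer. Improved upper and lower bounds for modal logics of programs. In \emph{STOC}, 1985.

\bibitem[Wol85]{Wol85} P.~Wolper. The tableau method for temporal logic: an overview. \emph{Logique et Analyse} 28, 1985.

\bibitem[Zie98]{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200, 1998.

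\end{thebibliography}

\end{document}
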